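# The generalized second law of thermodynamics singles out separable $f(R,T)$ gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which analytic $f(R,T)$ theories of gravity, with the standard field equations for a barotropic perfect fluid, admit a generalized second law of thermodynamics. They are exactly the separable theories, $f=f_1(R)+f_2(T)$. For these we give the horizon and matter entropies and prove the law on causal horizons, without symmetry, perturbation theory or thermal equilibrium with the horizon. The proof requires a local lower bound on the fluid temperature, whose leading coefficient is optimal. In every non-separable theory the law fails, for any horizon entropy and any local entropy density carried by the fluid, however many derivatives it contains. If such a theory has a stable de Sitter vacuum, it also has complete closed universes that end with less entropy than they began with. We finally obtain sharp criteria for the cosmological apparent and event horizons of $R+f_2(T)$ gravity.

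## 1. Introduction

The generalized second law (GSL) requires the entropy of a horizon plus that of the matter outside it to be non-decreasing (Bekenstein 1973). Beyond general relativity, the natural horizon entropy is that of Wald (1993). It increases in $f(R)$ and scalar-tensor theories (Jacobson, Kang & Myers 1995; Ford & Roman 2001). For matter described by an entropy current, Flanagan, Marolf & Wald (2000), Bousso, Flanagan & Marolf (2003) and Strominger & Thompson (2004) compared the entropy flux with the change of area, using local bounds on that current. Matsuda & Mukohyama (2021) extended the resulting light-sheet bound to $f(R)$ gravity.

In $f(R,T)$ gravity (Harko et al. 2011) the energy-momentum tensor is not conserved, so even the matter entropy is in question. Sharif & Zubair (2012) studied the GSL on the apparent horizon of a Friedmann-Robertson-Walker (FRW) universe, with an added entropy production term. For $f=R+f_2(T)$, Momeni, Moraes & Myrzakulov (2016) proposed the geometric entropy

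$$S=\frac{A}{4\,(1+f_T/8\pi)} \tag{1}$$

and rewrote the GSL on the apparent and event horizons as inequalities involving $f_T$ and the expansion history. They suggested using the law to restrict $f$. Recent studies continue to test it model by model in FRW backgrounds (Anjani et al. 2026a,b).

Harko (2014) and Pinto, Harko & Lobo (2022) interpreted the non-conservation as irreversible particle creation. In a related nonminimally coupled theory, however, Azevedo & Avelino (2020) found that the ordinary fluid entropy can decrease. They noted that a gravitational contribution might restore the law. This possibility is the main difficulty, because the failure of one entropy formula does not exclude a theory.

Here we ask for which functions $f$ *some* entropy obeys the GSL, and we find that the answer is $f_{RT}\equiv0$. Theorem 1 proves the law for separable theories. Theorem 2 excludes all other theories, allowing entropy densities of any derivative order. Theorem 3 gives a global violation that does not depend on the form of the entropy current at intermediate times. We also show that (1) can decrease on an event horizon.

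## 2. The $f(R,T)$ field equations

We use Planck units and signature $(-,+,+,+)$. The fluid has velocity $u^\mu$, density $\rho$, pressure $p(\rho)$ and trace $T=3p-\rho$. Write

$$F=f_R,\qquad h=8\pi+f_T,\qquad W=h(\rho+p).$$

The field equations of Harko et al. (2011), which are those used by Momeni et al. (2016), become

$$FR_{\mu\nu}-\tfrac12 f g_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F=Wu_\mu u_\nu+8\pi p\,g_{\mu\nu}. \tag{2}$$

Passing to the opposite signature reverses the signs of $R$, $T$ and $f$, and leaves $f_R$ and $f_T$ unchanged.

Throughout, $f$ is real analytic on an open rectangle of the $(R,T)$ plane, $p$ is real analytic on an interval, and $F$, $h$ and $\rho+p$ are positive. We exclude two degenerate fluids: the stiff one, $p_\rho\equiv1$, and the one with constant trace, $p_\rho\equiv1/3$.

The divergence of the left side of (2) is $-\frac12f_T\nabla_\nu T$ (Barrientos & Rubilar 2014). On the plane of states $(R,\rho)$, define the one-forms

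$$\eta=\frac{8\pi\,dp+\frac12f_T\,dT}{W},\qquad 
\omega=d\ln W-\eta=d\ln h+\Big[1+\frac{(1-p_\rho)f_T}{2h}\Big]\frac{d\rho}{\rho+p}. \tag{3}$$

We use the same letters for their pull-backs to spacetime. The divergence of (2) is then equivalent to

$$\nabla_\mu u^\mu=-\omega(u),\qquad u^\mu\nabla_\mu u_\nu=-(\delta^\mu_\nu+u^\mu u_\nu)\eta_\mu. \tag{4}$$

Differentiating (3) gives

$$d\omega=-d\eta=\frac{4\pi(1-p_\rho)f_{RT}}{h^2(\rho+p)}\,dR\wedge d\rho. \tag{5}$$

By analyticity, $\omega$ is closed if and only if $f$ is separable.

We shall also need a form of (2) suited to existence proofs. Replace the argument $R$ of $f$, $F$, $W$, $\eta$ and $\omega$ by an independent field $\chi$, and put

$$V=\tfrac13(2f-F\chi+32\pi p-W),$$

$$Z_{\mu\nu}=FR_{\mu\nu}-\nabla_\mu\nabla_\nu F-Wu_\mu u_\nu-(8\pi p+\tfrac12f-V)g_{\mu\nu}.$$

If (4) and $\Box F=V$ hold, the trace and the Bianchi identity give

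$$Z\equiv Z^\mu{}_\mu=F(R-\chi),\qquad \nabla^\mu Z_{\mu\nu}=\tfrac12F\,\nabla_\nu(Z/F). \tag{6}$$

Thus $Z_{\mu\nu}=0$ implies $\chi=R$ and (2).

In Gaussian coordinates based on a non-null hypersurface, let the *reduced system* consist of (4), $\Box F=V$ and the tangential components of $Z_{\mu\nu}=0$. For a solution of this system, (6) is a linear homogeneous system in Cauchy-Kovalevskaya form for the remaining components of $Z_{\mu\nu}$. These components are the constraints. If they vanish on the hypersurface, they vanish identically. This holds both for analytic solutions and for formal power series.

## 3. Geometric entropy and matter entropy

Let $\mathcal H$ be a future causal horizon, such as the event horizon of a black hole or of a cosmological observer. On a spacelike slice $\Sigma$, the generalized entropy $S_{\rm gen}$ is the sum of an entropy assigned to $\Sigma\cap\mathcal H$ and the flux of an entropy current $J^\mu$ through the observer's side of $\Sigma$.

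We use the covariant form of the GSL, in which $S_{\rm gen}$ cannot decrease however the slice is advanced (Wall 2009, 2012). Advancing the slice only in a small region away from $\mathcal H$ leaves the horizon term unchanged. Whatever that term is, the GSL therefore contains the ordinary second law,

$$\nabla_\mu J^\mu\ge0, \tag{7}$$

which we require of every solution, with or without a horizon.

A perfect fluid carries its entropy with it, so that $J^\mu=su^\mu$. By a *local entropy density* we mean any positive scalar $s$ built smoothly and covariantly from $g_{\mu\nu}$, $u^\mu$, $\rho$ and finitely many of their derivatives. This allows arbitrary curvature and gradient corrections.

If $f$ is separable, we may solve $d\ln s=\omega$. With $s_0=\exp\int d\rho/(\rho+p)$ the ordinary entropy density, the solution is

$$s=s_0\Big(1+\frac{f_T}{8\pi}\Big)\exp\int\frac{(1-p_\rho)f_T}{2(8\pi+f_T)}\,\frac{d\rho}{\rho+p},\qquad \nabla_\mu(su^\mu)=0. \tag{8}$$

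A constant factor is fixed at a reference density. We define the temperature by

$$\mathcal T=\frac{W}{8\pi s}. \tag{9}$$

It obeys the Gibbs relation $d\rho_e=\mathcal T ds$, where $p_e=p+f_2/16\pi$ and $\rho_e=W/8\pi-p_e$. This expresses the known fact that $f_2(T)$ can be absorbed into the matter (Fisher & Carlson 2019; Boehmer & Al-Nasrallah 2025).

For the horizon we take the Wald expression

$$S_W=\frac14\int_{\Sigma\cap\mathcal H}F\,dA. \tag{10}$$

The factor $1+f_T/8\pi$ of (1) thus appears in the matter entropy and is absent from the geometric one.

## 4. Generalized second law of thermodynamics

### 4.1 GSL on arbitrary causal horizons

We make the usual regularity assumptions of the area theorem. The horizon is smooth except where generators enter it, and generators never leave it. Along each generator, the affine parameter $\lambda$ is unbounded to the future and $\int^\infty F\,d\lambda=\infty$.

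Let $k^\mu$ be the affine tangent, and let a prime denote $d/d\lambda$. Put

$$\nu=-u_\mu k^\mu,\qquad j=s\nu,\qquad \kappa=-\frac{j'}{s\nu^2}.$$

Here $j$ is the entropy flux through $\mathcal H$, and $\kappa$ is the rate at which it falls off, measured in the fluid frame.

**Theorem 1.** *Let $f$ be separable, and use the entropies (8) and (10). Suppose that a finite amount of entropy crosses $\mathcal H$ to the future of a slice $\Sigma_1$, and that on this part of $\mathcal H$*

$$2\pi\mathcal T\ \ge\ \kappa+\frac{2s}{3F}. \tag{11}$$

*Then $S_{\rm gen}(\Sigma_2)\ge S_{\rm gen}(\Sigma_1)$ for every later slice $\Sigma_2$ such that the exterior region between the two slices has compact closure.*

*Proof.* Let $\theta$ and $\sigma$ be the expansion and shear of the generators, and set $\varphi=F'/F$ and $\vartheta=\theta+\varphi$. Contracting (2) with $k^\mu k^\nu$ gives $FR_{\mu\nu}k^\mu k^\nu=F''+W\nu^2$. The Raychaudhuri equation becomes

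$$\vartheta'-\varphi\vartheta+\tfrac12\vartheta^2=-\sigma^2-\tfrac32\varphi^2-\frac{W\nu^2}{F}. \tag{12}$$

Set $Y=4j/F$ and $Q=\vartheta-Y$. Since $Y'=-4\kappa s\nu^2/F-\varphi Y$, Eq. (12) gives

$$Q'+(Y-\varphi)Q+\tfrac12Q^2=-\sigma^2-\tfrac32\big(\varphi-\tfrac23Y\big)^2-\frac{4s\nu^2}{F}\Big(2\pi\mathcal T-\kappa-\frac{2s}{3F}\Big). \tag{13}$$

We use the following observation twice. Suppose that

$$X'+(U-\varphi)X+\tfrac12X^2\le0$$

along a generator, with $U\ge0$ integrable. Then $X\ge0$. Indeed, $M=F^{-1}\exp\int U\,d\lambda$ satisfies $(MX)'\le-(MX)^2/2M$. If $X$ is negative somewhere, it stays negative and $(1/MX)'\ge1/2M$. Since $\int^\infty d\lambda/M=\infty$, the negative function $1/MX$ would reach zero at finite $\lambda$, which is impossible.

Applied to (12) with $U=0$, the observation gives $\vartheta\ge0$. Hence $F\,dA$ is non-decreasing along each generator. The finiteness of $\int j\,dA\,d\lambda$ then implies that $Y$ is integrable on almost every generator. By (11), the observation applies to (13) with $U=Y$, and so $Q\ge0$.

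The current $su^\mu$ is conserved, so the exterior loses entropy only through $\mathcal H$. Generators that enter the horizon add a positive amount to (10). Therefore

$$S_{\rm gen}(\Sigma_2)-S_{\rm gen}(\Sigma_1)\ \ge\ \int\Big(\frac{F\vartheta}{4}-j\Big)dA\,d\lambda=\frac14\int FQ\,dA\,d\lambda\ \ge\ 0.\qquad\blacksquare$$

The conclusion $\vartheta\ge0$ is the argument of Jacobson et al. (1995), and it holds for every $f$. Condition (11) is of the type introduced by Bousso et al. (2003). Apart from the last term, it says that the thermal wavelength is shorter than the scale on which the flux varies.

The corresponding light-sheet condition of Matsuda & Mukohyama (2021) contains a derivative of $F$, which they neglect for slowly varying $F$. The square in (13) removes that derivative, so $F$ may vary arbitrarily fast.

### 4.2 Violation of the GSL in non-separable theories

By (4), a fluid element taken around a closed loop $\Gamma$ of states changes its volume by the factor $\exp(-\oint_\Gamma\omega)$. If $d\omega\ne0$, this factor can be smaller than one. This is an integrability obstruction of the kind familiar from Carathéodory (1909). To exclude every local entropy, we must show that the field equations allow a cycle in which all derivatives of all fields also return to their initial values.

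**Theorem 2.** *If $f$ is not separable, then for every local entropy density $s$ there is an analytic solution of (2) on which $\nabla_\mu(su^\mu)<0$ somewhere.*

*Proof.* Choose a state at which $d\omega\neq0$. Near it, take a small analytic loop $\Gamma(t)=(\chi(t),\rho(t))$ of period $t_*$, oriented so that $\oint_\Gamma\omega>0$. Consider fields depending on $(t,z)$, with

$$ds^2=dz^2-e^{2\alpha}dt^2+e^{2\gamma}\big(e^{2\zeta}dx^2+e^{-2\zeta}dy^2\big),$$

$$u=\cosh v\,e^{-\alpha}\partial_t+\sinh v\,\partial_z,\qquad n=\sinh v\,e^{-\alpha}\partial_t+\cosh v\,\partial_z.$$

Equations (4) become

$$n(v)+\alpha_z\sinh v+2u(\gamma)+\omega(u)=0, \tag{14}$$

$$u(v)+\alpha_z\cosh v+\eta(n)=0. \tag{15}$$

*The data.* On the timelike plane $z=0$ we prescribe $\alpha=\gamma=\zeta=v=0$, $(\chi,\rho)=\Gamma(t)$ and

$$\alpha_z=A(t),\qquad \gamma_z=G=\tfrac12(K-A),\qquad \zeta_z=S(t),\qquad F_z=P=FA+c.$$

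Here $A$ is any analytic periodic function, and $K$ and $c$ are constants. With a dot for $\partial_t$, the Gauss-Codazzi relations give the two nontrivial constraints

$$F\dot A-\dot P+A\dot F=0,$$

$$F(2AG+G^2-S^2)+KP-\ddot F+\tfrac12(F\chi-f)=8\pi p.$$

The first holds identically. The second gives $S^2=K^2/4+O(K)$, uniformly in $t$. For large $K$ it therefore has a positive analytic periodic solution $S$.

*The contradiction.* Suppose these data extend to a solution periodic in $t$. The curves of constant $x,y$ in $z=0$ are flow lines with proper time $t$, and any local entropy density is periodic on them. Hence

$$\int_0^{t_*}\frac{\nabla_\mu(su^\mu)}{s}\,dt=\int_0^{t_*}\nabla_\mu u^\mu\,dt=-\oint_\Gamma\omega<0. \tag{16}$$

It remains to extend the data.

*Case 1: $f_{RR}\not\equiv0$.* Write $\eta=\eta_\rho\,d\rho$. By (5), $\eta_\rho\not\equiv0$. Analyticity lets us choose the state so that also $f_{RR}\ne0$ and $\eta_\rho\ne0$. Then $(F,\rho)$ are coordinates near the loop. Take $A=c=0$.

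The reduced system gives the second $z$-derivatives of $\alpha,\gamma,\zeta,F$. Equations (14) and (15) can be solved for $(v_z,\rho_z)$, because their coefficient matrix at $v=0$ is ${\rm diag}(1,\eta_\rho)$. The Cauchy-Kovalevskaya theorem, applied on the circle $t\in\mathbb R/t_*\mathbb Z$, gives an analytic periodic solution in a slab around $z=0$. By (6) it solves (2), and (16) applies.

*Case 2: $f_{RR}\equiv0$.* Now $F$ depends only on $\rho$, and $F_\rho=f_{RT}T_\rho\not\equiv0$. Near a generic state we may use coordinates $(\chi,F)$ and write $\eta=E(\chi,F)\,dF$. By (5), $E_\chi\neq0$, so we may also arrange $1+EF\ne0$. Take

$$c=1,\qquad A=-\frac{E}{1+EF},\qquad\text{so that}\qquad P=\frac1{1+EF}\ne0.$$

Then (15) holds at $z=0$, where it reads $A+EP=0$.

We first construct a formal power series in $z$. Suppose $\alpha,\gamma,\zeta,F$ are known through order $z^{k+1}$, and $v,\chi$ through order $z^k$. The data provide this for $k=0$. The next coefficients are found in three steps.

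1. The second-order equations at order $z^k$ give $\alpha,\gamma,\zeta,F$ at order $z^{k+2}$.
2. Equation (14) at order $z^k$ gives $v$ at order $z^{k+1}$. The new coefficient of $\chi$ does not occur, because $\chi_z$ is multiplied by $\sinh v=O(z)$.
3. Equation (15) at order $z^{k+1}$ gives $\chi$ at order $z^{k+1}$. This coefficient occurs only algebraically, multiplied by $E_\chi P\ne0$.

All coefficients are analytic and periodic in $t$, and by (6) the series solves (2) formally. Since $s$ contains finitely many derivatives, (16) still applies. So the formal value of $\nabla_\mu(su^\mu)$ is negative at some point $(t_0,0)$.

We now realize this value by a true solution. Expand the series about $(t_0,0)$, and pass to Gaussian coordinates $(\tau,z)$ based on the spacelike surface $t=t_0$. Since $F\neq0$, the two constraints on this surface are ordinary differential equations that can be solved for $\partial_z^2\gamma$ and $\partial_z\gamma_\tau$. Replace all the other Cauchy data by Taylor polynomials of high degree, and solve these two equations with the original values at $z=0$. The result is a set of analytic data that satisfies the constraints and agrees with the formal data to any prescribed order.

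At the chosen point, $u$ is normal to the surface and $\omega(\partial_\chi)=f_{RT}/h\ne0$. Hence (4) can be solved for the $\tau$-derivatives of the velocity and of $\chi$. The Cauchy-Kovalevskaya theorem in $\tau$ now gives an analytic solution of (2) that agrees with the formal one to any prescribed order at that point. There $\nabla_\mu(su^\mu)<0$. $\blacksquare$

In Case 1, the second law would force $s$ to grow by a factor of at least $\exp\oint_\Gamma\omega$ in each period, while the spacetime and the fluid repeat exactly. An entropy production term that restores the law therefore cannot be a property of the local state.

### 4.3 Violation of the GSL in closed universes

Theorem 2 uses local solutions and currents parallel to $u^\mu$. Both restrictions can be removed when the theory has a stable vacuum.

Let $f$ be analytic at $(R_0,0)$ and $p$ at $\rho=0$, with $p(0)=0$ and $p_\rho(0)>-1$. We call this state a *stable de Sitter vacuum* if $F,h>0$, $FR_0=2f$, $R_0=12H_0^2>0$ and $f_{RR}\neq0$ there, and

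$$m^2\equiv\frac13\Big(\frac{F}{f_{RR}}-R_0\Big)>0,\qquad \beta_0\equiv\frac{1}{1+p_\rho}\Big[1+\frac{(1-p_\rho)f_T}{2h}\Big]>0.$$

These inequalities say that the scalar mode is not tachyonic and that matter dilutes as the universe expands.

By (3), the conserved entropy density of a dilute fluid in this vacuum is proportional to $\rho^{\beta_0}$. A closed FRW universe of radius $a(t)$ that approaches the vacuum in both time directions therefore has initial and final entropies proportional to

$$N_\pm=\lim_{t\to\pm\infty}\rho^{\beta_0}a^3 .$$

For separable $f$, Eq. (8) gives $N_+=N_-$.

**Theorem 3.** *Let $f$ be non-separable, with a stable de Sitter vacuum. Then there are geodesically complete closed FRW solutions, with initial data arbitrarily close to de Sitter data, for which $0<N_+<N_-<\infty$.*

Consequently, any current $J^\mu$ whose total charge tends to the dilute-fluid entropy as $t\to\pm\infty$ violates (7) somewhere. That point lies in the past of a comoving observer, so the GSL fails for this observer.

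The proof rests on the following fact, which rules out accidental cancellations for every scalar mass and every form of the coupling.

**Lemma.** *Let $\mu>0$ and $q\ge0$, and let $\ell\geq1$ be an integer. The equation $\ddot y+3\tanh t\,\dot y+\mu y=0$ has a real solution with*

$$\int_{-\infty}^{\infty}y^\ell\,\frac{\tanh t}{\cosh^qt}\,dt\neq0. \tag{17}$$

*Proof.* The integral is a polynomial in the initial data of $y$, so it suffices to find a complex solution. Put $x=\sinh t$ and $\xi=ix$. The equation becomes $Ly=-\mu y$, where

$$L=(1+x^2)\partial_x^2+4x\partial_x=(\xi^2-1)\partial_\xi^2+4\xi\partial_\xi.$$

For $\xi=\cosh r$, this is the radial Laplacian of hyperbolic space $\mathbb H^4$. One solution is the spherical function

$$\Phi(\xi)={}_2F_1\Big(\Delta_+,\Delta_-;2;\frac{1-\xi}{2}\Big),\qquad\Delta_\pm=\frac32\pm\sqrt{\frac94-\mu}.$$

Let $\mathcal P$ be the set of functions $\psi$, holomorphic on $\mathbb C\setminus(-\infty,-1]$, with the following properties:

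- $\psi$ decays like a negative power of $|\xi|$ in every closed sector that avoids the negative real axis;
- $\psi(1)>0$;
- the kernel $\psi(\cosh d(\cdot,\cdot))$ is positive semidefinite on $\mathbb H^4$.

A spherical function on real hyperbolic space is positive semidefinite whenever its eigenvalue $\mu$ is non-negative, that is, in the principal and complementary series (Flensted-Jensen & Koornwinder 1979). Also ${\rm Re}\,\Delta_\pm>0$. Hence $\Phi\in\mathcal P$, and the Schur product theorem gives $\Phi^\ell\in\mathcal P$.

We next show that $c-L$ preserves $\mathcal P$ for $c\ge0$. Let $M_r$ denote averaging over geodesic spheres of radius $r$. On a kernel that depends only on distance, it has the same effect in either argument. The binomial series for $(1-M_r)^{1/2}$ converges absolutely on bounded functions. Applying it in both arguments preserves positivity and produces $(1-M_r)\psi$. Thus

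$$-L\psi=\lim_{r\to0}8r^{-2}(1-M_r)\psi$$

is positive semidefinite, and so is $(c-L)\psi$. If the latter vanished at $\xi=1$, it would vanish for all $\xi\ge1$. But $L\psi=c\psi$ and $\psi(1)>0$ would make $\psi$ non-decreasing there, contradicting its decay. Cauchy's estimates give the decay of $L\psi$.

For $\psi\in\mathcal P$ and $\sigma\ge1$, define

$$I_\sigma[\psi]=i\int_{-\infty}^\infty\frac{\psi(ix)\,x\,dx}{(1+x^2)^\sigma}=-i\int_{-i\infty}^{i\infty}\frac{\psi(\xi)\,\xi\,d\xi}{(1-\xi^2)^\sigma}.$$

Closing the contour to the right gives $I_1[\psi]=\pi\psi(1)>0$.

For $1<\sigma<2$, subtract from $\psi$ the constant $\psi(1)$, which contributes nothing by parity. Folding the contour around $[1,\infty)$ gives

$$I_\sigma[\psi]=2|\sin\pi\sigma|\int_1^\infty\frac{[\psi(1)-\psi(\xi)]\,\xi\,d\xi}{(\xi^2-1)^\sigma}>0,$$

because $\psi(\xi)\le\psi(1)$ and $\psi(\xi)\to0$ at infinity.

Finally, two integrations by parts in $x$ give

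$$4\sigma(\sigma+1)\,I_{\sigma+1}[\psi]=I_\sigma\big[\big(2(\sigma-1)(2\sigma+1)-L\big)\psi\big].$$

By induction, $I_\sigma>0$ on $\mathcal P$ for all $\sigma\ge1$. For $y=\Phi(i\sinh t)$, the integral (17) equals $-iI_{1+q/2}[\Phi^\ell]\neq0$. $\blacksquare$

*Proof of Theorem 3.* Use $(F,\rho)$ as state coordinates, with $F_0$ the vacuum value of $F$. By (3),

$$\omega=\beta\,\frac{d\rho}{\rho}+B\,dF,$$

where $\beta$ and $B$ are analytic and $\beta(F_0,0)=\beta_0$. With $H=\dot a/a$, the evolution equations are

$$\ddot F+3H\dot F+V=0,\qquad \dot H=\frac{\chi}{6}-2H^2-\frac1{a^2},\qquad \frac{\dot\rho}{\rho}=-\frac{3H+B\dot F}{\beta}. \tag{18}$$

At the vacuum, $V=0$ and $V_F=m^2$. Let $y$ solve the linearized equation $\ddot y+3H_0\tanh(H_0t)\dot y+m^2y=0$. At $t=0$ we set

$$H=0,\qquad F=F_0+\epsilon y(0),\qquad\dot F=\epsilon\dot y(0),\qquad\rho=\delta,$$

and fix $a(0)$ by the constraint $3F/a^2=\frac12(F\chi-f)+W-8\pi p$. The second equation of (18) says that $R=\chi$. By (6), $Z_{\mu\nu}$ is then traceless and conserved. Hence $a^4Z_{tt}$ is constant, and the constraint is preserved.

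In the variables $(F,\dot F,H,a^{-2},\rho)$, the system (18) has the fixed point $(F_0,0,H_0,0,0)$. Its eigenvalues are $-4H_0$, $-2H_0$, $-3H_0/\beta_0$ and the roots of $X^2+3H_0X+m^2$. It is therefore a sink, and the de Sitter solution $\epsilon=\delta=0$ lies in its basin.

For small $\epsilon$ and $\delta\ge0$, the solutions thus exist for all future time and converge exponentially, uniformly in the parameters. By time reversal the same holds to the past. They are geodesically complete, since $a$ is bounded below. In particular,

$$|F-F_0|\le Ce^{-c|t|},$$

and the function $r=\rho/\delta$ and its logarithmic derivative are uniformly bounded. At $\delta=0$, we define $r$ by the last equation of (18) and $r(0)=1$.

Now define

$$\ln s=\beta_0\ln\rho+\int_0^\rho\frac{\beta(F_0,\bar\rho)-\beta_0}{\bar\rho}\,d\bar\rho+\int_{F_0}^FB(\bar F,\rho)\,d\bar F.$$

Then $\omega-d\ln s=D\,d\rho/\rho$, where $D$ is analytic and $D(F_0,\rho)=0$. By (4), $d\ln(sa^3)/dt=-D\dot r/r$. The limits $N_\pm$ therefore exist and are positive, and

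$$\ln\frac{N_+}{N_-}=-\int_{-\infty}^\infty D(F,\rho)\,\frac{\dot r}{r}\,dt.$$

Since $d\omega\not\equiv0$, we have $D\not\equiv0$. So there are integers $k\ge0$ and $\ell\ge1$, and a constant $d_0\ne0$, such that

$$D=\rho^kD_k,\qquad D_k(F_0,\rho)=0,\qquad D_k(F,0)=d_0(F-F_0)^\ell+O\big((F-F_0)^{\ell+1}\big).$$

We divide by $\delta^k$ and let $\delta\to0$. The bounds above justify dominated convergence.

At $\delta=0$, the function $F-F_0$ solves a linear homogeneous equation whose coefficients converge exponentially to those at the sink. Hence $|F-F_0|\le C|\epsilon|e^{-c|t|}$. As $\epsilon\to0$, we have $(F-F_0)/\epsilon\to y$ and $r\to\cosh^{-3/\beta_0}(H_0t)$. A second use of dominated convergence gives

$$\lim_{\epsilon\to0}\lim_{\delta\to0^+}\frac{\ln(N_+/N_-)}{\epsilon^\ell\delta^k}=\frac{3d_0H_0}{\beta_0}\int_{-\infty}^\infty y^\ell\,\frac{\tanh H_0t}{\cosh^{3k/\beta_0}H_0t}\,dt.$$

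By the Lemma with $\mu=m^2/H_0^2$, this is nonzero for a suitable $y$. Thus $N_+\neq N_-$ for some arbitrarily small $\epsilon$ and $\delta$. Time reversal exchanges $N_+$ and $N_-$, so either this solution or its reverse has $N_+<N_-$. $\blacksquare$

### 4.4 GSL on the apparent horizon

Consider an expanding flat FRW universe, and now write $\varphi=\dot F/F$. Following Faraoni & Nielsen (2011), we place the horizon where the Wald entropy of an ingoing light cone is stationary:

$$R_A=(H+\varphi/2)^{-1},$$

assumed positive. For $f=R+f_2(T)$, this is the usual apparent horizon $1/H$.

To include non-separable theories, choose $s(R,\rho)$ with $d\ln s-\omega=\varpi\,d\ln F$ for some function $\varpi$. This is possible locally wherever $dF\ne0$, by integrating $\omega$ along the level curves of $F$. For separable $f$ we use (8), so that $\varpi=0$. We keep the definition (9) of $\mathcal T$.

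The field equation $-2F\dot H=\ddot F-H\dot F+W$ gives

$$\dot R_A=R_A^2\mathcal E-\tfrac12R_A\varphi,\qquad \mathcal E=\frac{W}{2F}+\frac34\varphi^2>0.$$

For $S_{\rm gen}=\pi FR_A^2+\frac{4\pi}3sR_A^3$ we obtain

$$\frac{\dot S_{\rm gen}}{4\pi R_A^3}=s\Big[2\pi\mathcal T-H-\frac{(3-2\varpi)^2s}{54F}+R_A\mathcal E\Big]+\frac{3F}{8}\Big[\varphi-\frac{2(3-2\varpi)s}{9F}\Big]^2. \tag{19}$$

As in Momeni et al. (2016), write $\mathcal T=bH/2\pi$, although $b$ need not be constant here. For $f=R+f_2(T)$, Eq. (19) reduces to the exact criterion

$$\dot S_{\rm gen}\ge0\quad\Longleftrightarrow\quad b\ge\frac1{1+2s/H}. \tag{20}$$

In particular, $b\ge1$ suffices for every $f_2$.

Equation (19) also shows that a sufficiently hot fluid passes this test in non-separable theories. The test on slices of constant cosmic time therefore misses the obstruction of Theorems 2 and 3, because horizon growth can conceal the destruction of entropy in the interior.

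### 4.5 GSL on the event horizon

In any FRW universe of a separable theory, $s\propto a^{-3}$ and $\nu\propto a^{-1}$, so $\kappa=4H$. Condition (11) becomes $2\pi\mathcal T\ge4H+2s/3F$.

For $f=R+f_2(T)$ there is also a criterion that involves the temperature at a single instant. It applies to fluids that later cool below the bound (11). Take a flat universe with $H>0$, $a\to\infty$ and a finite event horizon radius $R_E$. Suppose that from the given instant on, the squared sound speed $dp_e/d\rho_e=d\ln\mathcal T/d\ln s$ is at most a constant $c_s^2\ge0$.

Let $N$ count the e-folds from that instant. Then $W(N)\ge We^{-3(1+c_s^2)N}$ and $d(H^2)/dN=-W(N)$. Applying Jensen's inequality to $R_E=\int_0^\infty e^{-N}H(N)^{-1}dN$ and integrating by parts, we find

$$R_E^{-2}\le\int_0^\infty e^{-N}H(N)^2\,dN=H^2-\int_0^\infty e^{-N}W(N)\,dN\le H^2-\frac{W}{4+3c_s^2}.$$

It follows that $H-R_E^{-1}\ge W/[2H(4+3c_s^2)]$. Using $\dot R_E=HR_E-1$ and $W=4bHs$, we obtain

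$$\dot S_{\rm gen}=2\pi R_E^2\big(H-R_E^{-1}-2s\big)\ \ge\ 4\pi R_E^2\,s\Big(\frac{b}{4+3c_s^2}-1\Big). \tag{21}$$

The GSL therefore holds at every instant at which

$$b\ge4+3c_s^2. \tag{22}$$

This constant is optimal. For constant sound speed, each inequality above is an equality to first order in $W/H^2$. This limit is reached, for example, with $f=R-2\Lambda$ and $p=c_s^2\rho$ at low density. The same example with $c_s=0$ has constant $\mathcal T$, and it shows that the coefficient of $\kappa$ in (11) cannot be reduced. A temperature condition for radiation near de Sitter space was noted in general relativity by Davies & Davis (2002). The bound (22) holds arbitrarily far from de Sitter space.

We can now test the entropy (1). Take dust and $f=R-2\Lambda+\alpha T^2$, with $\Lambda>0$. Then

$$3H^2=\Lambda+8\pi\rho-\tfrac52\alpha\rho^2,\qquad f_T=-2\alpha\rho,$$

and $\rho+O(\rho^2)$ is proportional to $a^{-3}$. The radius $R_E$ is analytic at $\rho=0$, with $R_E=\sqrt{3/\Lambda}\,[1-\pi\rho/\Lambda+O(\rho^2)]$. Hence

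$$\frac{\pi R_E^2}{1+f_T/8\pi}=\frac{3\pi}{\Lambda}\Big[1+\Big(\frac{\alpha}{4\pi}-\frac{2\pi}{\Lambda}\Big)\rho+O(\rho^2)\Big].$$

For $\alpha\Lambda>8\pi^2$ this decreases at all late times, although $f_T\to0$. The matter entropy inside the horizon decreases too. With (1), the GSL therefore fails at every fluid temperature. With (10), the same solution obeys it whenever (22) holds.

## 5. Discussion

Momeni et al. (2016) proposed that the GSL should restrict the form of $f(R,T)$. For $f_R>0$ and $8\pi+f_T>0$, we have found that the restriction is exactly

$$f_{RT}\equiv0 .$$

No sign condition on $f_{TT}$ is needed. Separable theories obey the law, with the entropies (8) and (10), whenever the fluid is hot enough in the sense of (11).

Non-separable theories violate the law, however weak the mixed coupling and whatever the normalization of the entropy. Theorem 2 covers, for instance, the model $f=R+\alpha RT$ of Moraes & Sahoo (2017). Theorem 3 covers $f=R-2\Lambda+\alpha_1R^2+\alpha_2RT$ with $\Lambda,\alpha_1>0$ and small $\alpha_2\ne0$. These results also limit the interpretation in terms of irreversible particle creation. In separable theories there is an exactly conserved entropy, and in the others every solution that creates entropy has a time reverse that destroys it.

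Our results are classical, and they concern analytic $f$, a barotropic fluid and the field equations (2). Entropy currents not parallel to $u^\mu$ are excluded only under the hypotheses of Theorem 3.

Field equations derived from a constrained fluid action differ from (2) (Fisher & Carlson 2019; Boehmer & Al-Nasrallah 2025), and Theorems 2 and 3 do not apply to them. The proof of Theorem 1 uses only the relation $FR_{\mu\nu}k^\mu k^\nu=F''+W\nu^2$, with $W>0$, and $\nabla_\mu(su^\mu)\ge0$. It therefore carries over to any formulation with these two properties, whether or not $f$ is separable.
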